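\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\BP}{\mathcal{BP}}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Banach--Mazur distances for $k$-intersection bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well convex bodies can be approximated by the class $\I_k^n$ of $k$-intersection bodies. For all $1\ls k\ls n-1$,
$$\sup_K d_{BM}(K,\I_k^n)\simeq \min\Big\{\sqrt n,\ \frac nk\Big\},$$
where $K$ runs over the symmetric convex bodies in $\R^n$.

Next we show that if $K$ and its $k$-intersection body $I_k(K)$ are both convex, then $d_{BM}(I_k(K),B_2^n)\ls Ck$. The previous estimates were at least exponential in $k$. We also show that every convex body in $\I_k^n$ is within distance $C\max\{1,k/j\}$ of $\I_j^n$. A single construction proves that both estimates are optimal up to a factor $(\log k)^{5/2}$. In particular, we answer two questions of Koldobsky, Paouris and Zymonopoulou.
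\end{abstract}

\maketitle

\section{Introduction}

Intersection bodies were introduced by Lutwak \cite{Lu} in connection with the Busemann--Petty problem. They have two extensions to sections of higher codimension. Let $1\ls k\ls n-1$ and let $K,L$ be symmetric star bodies in $\R^n$. Following Koldobsky \cite{K1}, we call $L$ the \emph{$k$-intersection body of $K$}, and write $L=I_k(K)$, if
$$|L\cap F|=|K\cap F^\perp|\qquad\text{for every $k$-dimensional subspace }F .$$
The closure of the set of such bodies $L$ in the radial metric is the class $\I_k^n$ of \emph{$k$-intersection bodies}. The second extension is the class $\BP_k^n$ of \emph{generalized $k$-intersection bodies} of Zhang \cite{Zh}. For $k=1$ both reduce to Lutwak's class. One always has $\BP_k^n\subseteq\I_k^n$, and E.~Milman \cite{Mi} proved that the inclusion is strict for $2\ls k\ls n-2$.

It is known when these classes contain all symmetric convex bodies. For $\I_k^n$ this happens exactly when $k\gr n-3$ (see \cite{K2}). For $\BP_k^n$ the question is equivalent to the lower dimensional Busemann--Petty problem, whose last cases were recently settled by Lin, Liu and Xiong \cite{LLX}.

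Koldobsky, Paouris and Zymonopoulou \cite{KPZ} studied how far a convex body can be from these classes. They bounded the outer volume ratio distance to $\BP_k^n$ by $\sqrt{n/k}$ times a logarithmic factor. They asked whether some body is at Banach--Mazur distance at least $c\sqrt{n/k}$ from $\BP_k^n$, and proved this for $k=1$. Haddad \cite{Ha} obtained the lower bound $c\sqrt{n/(k\log n)}$, even for the outer volume ratio. For the larger class $\I_k^n$, the best lower bound we know of is $cn^{1/(2k)}$, due to Haddad and Koldobsky \cite{HK}, again for the outer volume ratio. Our first result gives the exact order of the Banach--Mazur distance.

\begin{theorem}\label{A}
For all $1\ls k\ls n-1$,
$$c\min\Big\{\sqrt n,\frac nk\Big\}\ls \sup_K d_{BM}(K,\I_k^n)\ls C\min\Big\{\sqrt n,\frac nk\Big\},$$
where the supremum is over all symmetric convex bodies in $\R^n$.
\end{theorem}

Thus, in the worst case, $k$-intersection bodies approximate no better than ellipsoids until $k$ reaches $\sqrt n$. Since $\BP_k^n\subseteq \I_k^n$, Question 1 of \cite{KPZ} has an affirmative answer, for a larger class and with a larger bound. The new part of the theorem is the lower estimate. The upper one follows from John's theorem and known properties of the radial mean bodies of Gardner and Zhang \cite{GZ}.

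By a theorem of Hensley \cite{He} and Borell, the intersection body of a symmetric convex body is within a bounded distance of the Euclidean ball. It was shown in \cite{KPZ} that $d_{BM}(I_k(K),B_2^n)\ls k(Ck)^{k/4}$ whenever $K$ and $I_k(K)$ are convex. With the slicing theorem \cite{KL1} that argument gives $C^k$. The authors conjectured a polynomial bound, and noted that a linear one would follow if $I_k(K)$ were isomorphic to the polar of the $L_k$-centroid body of $K$ (their Question 2). Section 6 shows that this isomorphism fails. The linear bound is nevertheless true.

\begin{theorem}\label{B}
Let $K$ be a symmetric convex body in $\R^n$ and $1\ls k\ls n-1$. If $I_k(K)$ exists and is convex, then
$$d_{BM}(I_k(K),B_2^n)\ls Ck .$$
\end{theorem}

We next compare the classes for different indices. Yaskin \cite{Y} found convex bodies in $\I_k^n\setminus\I_j^n$ for $j<k$. On the other hand, a theorem of Kalton and Koldobsky \cite{KK} implies that the distance from a convex body in $\I_k^n$ to $\I_1^n$ is bounded by a function of $k$. The next result is a quantitative version for all pairs of indices. It shows in particular that, for convex bodies and up to an absolute constant, the classes increase with the index.

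\begin{theorem}\label{C}
Let $1\ls j,k\ls n-1$. Every convex body $K\in\I_k^n$ satisfies
$$d_{BM}(K,\I_j^n)\ls C\max\{1,k/j\}.$$
\end{theorem}

In dimensions comparable to $k$, John's theorem bounds all these distances by $C\sqrt k$. One might therefore expect $\sqrt k$ to be the true order in Theorem \ref{B}, and in Theorem \ref{C} for $j=1$. Our last theorem shows that the correct exponent is $1$.

\begin{theorem}\label{D}
For every $k\gr2$ there are $n>k$ and a symmetric convex body $K\subset\R^n$ such that $I_k(K)$ exists, is convex, and satisfies
$$d_{BM}(I_k(K),\I_j^n)\gr \frac{c\,k}{j\,(\log k)^{5/2}}\qquad\text{for all }1\ls j\ls n-1 .$$
In particular, $d_{BM}(I_k(K),B_2^n)\gr ck/(\log k)^{5/2}$.
\end{theorem}

We do not know the optimal power of the logarithm.

Section 2 contains notation and background. Theorem \ref{A} is proved in Section 3, Theorems \ref{B} and \ref{C} in Section 4, and Theorem \ref{D} in Section 5. In Section 6 we show, among other things, that convex $k$-intersection bodies need not be uniformly isomorphic to generalized ones.

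\section{Notation and Definitions}

All bodies are symmetric about the origin. We write $\|\cdot\|_K$ for the Minkowski functional of a star body $K$, $\rho_K=1/\|\cdot\|_K$ for its radial function, and $|\cdot|$ for volume. The letters $c,C,c_1,\dots$ denote positive absolute constants. The values of $c$ and $C$ may change from line to line, and $a\simeq b$ means $ca\ls b\ls Ca$. For a class $\mathcal A$ of star bodies invariant under $GL_n$,
$$d_{BM}(K,\mathcal A)=\inf\{D:\ K\subseteq M\subseteq DK\text{ for some }M\in\mathcal A\}.$$
The standard Gaussian vector in $\R^n$ is denoted by $G$ and its density by $\gamma$. We use $\hat f(\xi)=\int f(x)e^{-i\ip x\xi}dx$, and the same notation for measures. Standard facts on log-concave functions, such as Pr\'ekopa's theorem and the equivalence of moments, can be found in \cite{BGVV}.

We need two results of Koldobsky \cite{K1}, \cite[Chapter 4]{K2}. First, $M\in\I_k^n$ if and only if $\|\cdot\|_M^{-k}$ is a positive definite distribution. Second,
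\begin{equation}\label{fourier}
L=I_k(K)\quad\Longrightarrow\quad \big(\|\cdot\|_L^{-k}\big)^\wedge=c_{n,k}\|\cdot\|_K^{-n+k},\qquad c_{n,k}>0 .
\end{equation}
In particular, $\I_k^n$ is invariant under $GL_n$, and $I_k(TK)$ is a linear image of $I_k(K)$ for $T\in GL_n$.

For an even function $g\gr0$ and $p\gr1$, define $K_p(g)$ by
$$\rho_{K_p(g)}(x)^p=p\int_0^\infty t^{p-1}g(tx)\,dt .$$
By Ball's theorem \cite{Ba}, $K_p(g)$ is a convex body if $g$ is log-concave and $0<\int g<\infty$.

\begin{lemma}\label{basic}
Let $1\ls k\ls n-1$.

{\rm (i)} If $g\gr0$ is continuous and positive definite, $g(0)>0$ and $g(x)=O(\|x\|_2^{-k-1})$ at infinity, then $K_k(g)\in\I_k^n$.

{\rm (ii)} If $f$ and $\hat f$ are positive even Schwartz functions, then
$$K_k(\hat f)=2\pi I_k(K_{n-k}(f)).$$

{\rm (iii)} Let $M\in\I_k^n$, and let $Z$ be a random vector with a bounded, compactly supported density and a non-negative characteristic function. Then $x\mapsto\E\|x+Z\|_M^{-k}$ is continuous and positive definite.
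\end{lemma}

\begin{proof}
In (i), $\rho_{K_k(g)}$ is positive and continuous on the sphere. Its $k$-th power is locally integrable and is an increasing limit of positive definite functions, so it is a positive definite distribution.

For (ii), polar coordinates give $|K_p(g)\cap F|=\int_Fg$ when $\dim F=p$. Fourier inversion gives $\int_F\hat f=(2\pi)^k\int_{F^\perp}f$ when $\dim F=k$.

In (iii) we convolve a locally integrable function with a bounded function of compact support, so the result is continuous. Its Fourier transform is a positive measure times a smooth non-negative function.
\end{proof}

\section{On the distance from convex bodies to the class $\I_k^n$}

We begin with the upper estimate. The body in the next proposition is a radial mean body of Gardner and Zhang \cite{GZ}. See \cite{LMZ} for the Fourier analysis of such bodies.

\begin{proposition}\label{cov}
For every symmetric convex body $K$ and every $1\ls k\ls n-1$ there is a convex body $L\in\I_k^n$ with $d_{BM}(K,L)\ls 2en/k$.
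\end{proposition}

\begin{proof}
The function $g(x)=|K\cap(K+x)|/|K|$ is log-concave and positive definite, so $L=K_k(g)$ is a convex body in $\I_k^n$. We have $g\ls 1_{2K}$. If $\|x\|_K\ls2$, then $K\cap(K+x)\supseteq x/2+(1-\|x\|_K/2)K$, so $g(x)\gr(1-\|x\|_K/2)^n$. Hence, on the boundary of $K$,
$$2^k\binom{n+k}{k}^{-1}\ls\rho_L^k\ls 2^k .$$
Finally, $\binom{n+k}k^{1/k}\ls 2en/k$.
\end{proof}

Both of our lower estimates use the following lemma. We smooth $\|\cdot\|_M^{-k}$ with a self-similar random vector, so that homogeneity controls the value at the origin.

\begin{lemma}\label{test}
Let $K$ be a symmetric convex body and let $M\in\I_k^n$ satisfy $K\subseteq M\subseteq DK$. Let $\mu$ be a symmetric probability measure on $K$, let $0<q<1$, and put $R=4/(1-q)$. Then there is a symmetric probability measure $\tau$ on $\R^n$ such that
$$\int\hat\mu^2\,d\tau\gr q^k\qquad\text{and}\qquad \hat\tau(y)\ls\Big(\frac{2RD}{\|y\|_K}\Big)^k\quad\text{whenever }\|y\|_K\gr2R .$$
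\end{lemma}

\begin{proof}
Let $X$ be the sum of four independent vectors, two with law $\mu$ and two uniform in $K$. Then $\|X\|_K\ls4$, and the characteristic function $\chi$ of $X$ satisfies $0\ls\chi\ls\hat\mu^2$. With further independent copies $X_1,X_2,\dots$ of $X$, set
$$Z=\sum_{l\gr1}q^lX_l .$$
Then $\|Z\|_K\ls R$, and $X+Z$ has the same law as $Z/q$.

Put $h(x)=\E\|x+Z\|_M^{-k}$. By Lemma \ref{basic}(iii) and Bochner's theorem, $h/h(0)=\hat\tau$ for a symmetric probability measure $\tau$. Homogeneity gives
$$\int\hat\mu^2d\tau\gr\int\chi\,d\tau=\frac{\E\|X+Z\|_M^{-k}}{\E\|Z\|_M^{-k}}=q^k .$$
Moreover $h(0)\gr R^{-k}$, since $K\subseteq M$. If $\|y\|_K\gr2R$, then $\|y+Z\|_M\gr\|y\|_K/(2D)$, which gives the second assertion.
\end{proof}

The extremal spaces are $\ell_\infty$-sums of $\ell_1$-spaces. Mixed norms of this kind have been used as test spaces for embeddings into $L_p$ with $0\ls p\ls1$ (see \cite{Ka}, \cite{AKR}).

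\begin{proof}[Proof of Theorem \ref{A}]
The upper estimate follows from John's theorem and Proposition \ref{cov}. For the lower one, put
$$d=\Big\lfloor\min\Big\{\sqrt n,\frac n{280k}\Big\}\Big\rfloor .$$
We may assume $d\gr64$, since otherwise the claim is trivial. Let $s=\lfloor n/d^2\rfloor$. Then $sd\gr n/(2d)\gr140k$. Let $K$ be the product of $sd$ copies of the cross-polytope $B_1^d$, which we call blocks, and of a cube of dimension $n-sd^2$. Divide the blocks into $d$ groups of $s$ blocks each.

A \emph{step} in a block is a random vector, uniform on the $2d$ vertices of that block. Let $\mu$ be the law of the sum of independent steps, one in each block. It is supported in $K$. Let $\nu$ be obtained by choosing a group uniformly at random and making $2d$ independent steps in each of its blocks. Let $P_m$ be the product of the characteristic functions of a step over the blocks of the $m$-th group. By the arithmetic-geometric mean inequality,
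\begin{equation}\label{amgm}
\hat\nu=\frac1d\sum_{m=1}^dP_m^{2d}\gr\prod_{m=1}^dP_m^2=\hat\mu^2 .
\end{equation}

Let $S$ be the sum of $2d$ steps in one block. Each coordinate of $S$ is odd with probability $\frac12(1-(1-2/d)^{2d})\gr0.49$, so $\E\|S\|_1\gr0.49d$. Changing one step changes $\|S\|_1$ by at most $2$. The bounded differences inequality therefore gives $\PP(\|S\|_1\ls d/4)\ls e^{-d/70}$. By independence,
$$\nu\{y:\|y\|_K\ls d/4\}\ls e^{-sd/70}\ls4^{-k}.$$

Now let $M\in\I_k^n$ satisfy $K\subseteq M\subseteq DK$. Apply Lemma \ref{test} with $q=1/2$, so that $2R=16\ls d/4$. By \eqref{amgm} and $\hat\tau\ls1$,
$$2^{-k}\ls\int\hat\nu\,d\tau=\int\hat\tau\,d\nu\ls4^{-k}+(64D/d)^k .$$
Since $2^{-k}-4^{-k}\gr4^{-k}$, we obtain $D\gr d/256$.
\end{proof}

\section{Distances for convex $k$-intersection bodies}

Let $X$ be uniformly distributed in a symmetric convex body $K\subset\R^n$, and suppose that its covariance matrix is the identity. We use the slicing theorem and the thin-shell theorem of Klartag and Lehec \cite{KL1}, \cite{KL2}:
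\begin{equation}\label{KL}
|K|^{-1/n}\ls C,\qquad \E\big(\|X\|_2-\sqrt n\big)^2\ls C .
\end{equation}

\begin{lemma}\label{neg}
If $n\gr C$ and $0<p\ls c_0\sqrt n$, then $\E\|X\|_2^{-p}\ls Cn^{-p/2}$.
\end{lemma}

\begin{proof}
The function $Q(r)=\PP(\|X\|_2\ls r)$ is log-concave by Pr\'ekopa's theorem. By \eqref{KL}, $Q(\sqrt n-C_1)\ls1/4$ and $Q(\sqrt n+C_1)\gr3/4$ for a suitable $C_1$. Hence
$$Q(u\sqrt n)\ls Ce^{-c(1-u)\sqrt n},\qquad 0<u\ls1 .$$
The first part of \eqref{KL} gives $Q(u\sqrt n)\ls(C_2u)^n$ with $C_2>1$. Using the second of these bounds for $u\ls C_2^{-2}$ and the first for larger $u$, we get $Q(u\sqrt n)\ls Cu^{c\sqrt n}$ on $(0,1]$. Integration finishes the proof.
\end{proof}

\begin{proposition}\label{level}
Let $K$ be as above, let $n\gr Ck^2$, and suppose that $L=I_k(K)$ exists. Put
$$g(x)=\frac{\E\|G+x\|_L^{-k}}{\E\|G\|_L^{-k}} .$$
There are absolute constants $c_1,c_2>0$ such that, for $t=c_1\sqrt{n/k}$,
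\begin{equation}\label{glevel}
\tfrac12\ls g(t\theta)\ls1-c_2\qquad\text{for all }\theta\in S^{n-1}.
\end{equation}
\end{proposition}

\begin{proof}
Test \eqref{fourier} against a translate of $\gamma$ and pass to polar coordinates. This gives $g(x)=\E\cos\ip xW$ with $W=\chi\Theta$. Here $\chi$ has density proportional to $r^{k-1}e^{-r^2/2}$ on $(0,\infty)$, and $\Theta\in S^{n-1}$ is independent of $\chi$ with density proportional to $\rho_K^{n-k}$. Using polar coordinates again,
$$\E\ip\Theta\theta^{2m}=\frac{\E\big[\ip X\theta^{2m}\|X\|_2^{-k-2m}\big]}{\E\|X\|_2^{-k}},\qquad m=1,2 .$$
By Jensen's inequality and Lemma \ref{neg}, the denominator is $\simeq n^{-k/2}$. Since $\E\ip X\theta^8\ls C$, the Cauchy--Schwarz inequality and Lemma \ref{neg} give $\E\ip\Theta\theta^{2m}\ls Cn^{-m}$.

For a lower bound, let $\Omega=\{\|X\|_2\ls\sqrt n+C_3\}$. If $C_3$ is large, then \eqref{KL} and the Cauchy--Schwarz inequality give $\E\ip X\theta^21_\Omega\gr1/2$. On $\Omega$ we have $\|X\|_2^{-k-2}\gr cn^{-(k+2)/2}$, because $k\ls\sqrt n$. Thus $\E\ip\Theta\theta^2\gr c/n$.

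Since $\E\chi^2=k$ and $\E\chi^4\ls3k^2$, we conclude that
$$\E\ip W\theta^2\simeq k/n,\qquad \E\ip W\theta^4\ls Ck^2/n^2 .$$
Now use $1-u^2/2\ls\cos u\ls1-u^2/2+u^4/24$ and choose $c_1$ small.
\end{proof}

We also use a theorem of Lata\l a and Oleszkiewicz \cite{LO}. If $A$ is a symmetric convex body with inradius $w$ and $\PP(G\in A)\ls1/2$, then
\begin{equation}\label{LO}
\PP(G\in sA)\ls(2s)^{w^2/4},\qquad 0\ls s\ls1/2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}]
If $n\ls C_0k^2$, John's theorem suffices. So let $n>C_0k^2$, with $C_0$ large. After a linear transformation we may apply Proposition \ref{level}, and we have $t^2\gr2^{14}k$. Write $\|\cdot\|=\|\cdot\|_L$. Let $m$ be the median of $\|G\|$, and put $A=\E\|G\|^{-k}$, so that $A\gr m^{-k}/2$.

Let $b=\|e\|$ be the maximum of the norm on $S^{n-1}$. By convexity, $\|y\|\gr b|\ip ye|$ for all $y$. If $\|y\|\ls bt/4$, it follows that
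$$\gamma(y-te)=e^{t\ip ye-t^2/2}\gamma(y)\ls e^{-t^2/4}\gamma(y).$$
Therefore \eqref{glevel} gives
$$\frac A2\ls\int\|y\|^{-k}\gamma(y-te)\,dy\ls e^{-t^2/4}A+(bt/4)^{-k}.$$
Thus $(bt/4)^{-k}\gr A/4\gr m^{-k}/8$, and so
\begin{equation}\label{upper}
tb\ls32m .
\end{equation}

The inradius of $mL$ is $m/b\gr t/32\gr4\sqrt k$. By \eqref{LO}, $\PP(\|G\|\ls sm)\ls(2s)^{4k}$ for $s\ls1/2$. Hence $\E\|G\|^{-2k}\ls2(2/m)^{2k}$. Let $\E_*$ denote expectation with respect to the probability $A^{-1}\|G\|^{-k}d\PP$. Then
$$\E_*\|G\|^{-1}\ls\big(A^{-1}\E\|G\|^{-2k}\big)^{1/k}\ls16/m .$$
By the triangle inequality and Jensen's inequality,
$$g(x)\gr\E_*\Big(1+\frac{\|x\|}{\|G\|}\Big)^{-k}\gr\exp\Big(-\frac{16k\|x\|}m\Big).$$
Comparing with the upper bound in \eqref{glevel}, we find $t\|\theta\|\gr cm/k$ for every $\theta\in S^{n-1}$. Together with \eqref{upper}, this gives $b\ls Ck\min_{S^{n-1}}\|\cdot\|$.
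\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If $n<2k$, apply Proposition \ref{cov} with $j$ in place of $k$. Suppose that $n\gr2k$, and write $\|\cdot\|=\|\cdot\|_K$. Let $Z$ be the sum of two independent vectors uniform in $K$. Then $\|Z\|\ls2$ and $\PP(\|Z\|\ls r)\ls r^n$. Hence $A=\E\|Z\|^{-k}\gr2^{-k}$, and
$$\E\big[\|Z\|^{-k};\ \|Z\|\ls1/8\big]\ls\frac n{n-k}\,8^{k-n}\ls2\cdot8^{-k}\ls\frac A2 .$$
The function $g(x)=A^{-1}\E\|x+Z\|^{-k}$ is positive definite by Lemma \ref{basic}(iii), and $g(0)=1$. The triangle inequality now gives
$$\tfrac12(1+8\|x\|)^{-k}\ls g(x)\ls\min\{1,(4/\|x\|)^k\}.$$

Let $p=\lceil2j/k\rceil$, so that $2j\ls kp\ls2j+k$ and $p\ls3j$. The function $g^p$ is positive definite, and $M=K_j(g^p)\in\I_j^n$ by Lemma \ref{basic}(i). Let $\|x\|=1$. The upper bound on $g$ gives $\rho_M(x)^j\ls2\cdot4^j$. Integrating the lower bound over $[0,t_0]$, where $t_0=j/(2j+k)$, gives
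$$\rho_M(x)^j\gr t_0^j\,2^{-p}e^{-8t_0kp}\gr(ct_0)^j .$$
Thus $d_{BM}(K,M)\ls C/t_0$.
\end{proof}

\section{Lower estimates for convex $k$-intersection bodies}

In proving Theorem \ref{D} we may assume that $k$ is larger than an absolute constant. We shall construct a log-concave function $f$ whose Fourier transform is positive and is log-concave on a large ball. The transform will decay very fast along the coordinate axes and only exponentially along a family of sign vectors. Correspondingly, $K_k(\hat f)$ will have radius $O(\log k)$ in the first directions and radius almost $k$ in the second.

The fast decay comes from a one-dimensional density.

\begin{lemma}\label{oned}
There is an even probability density $r$ on $\R$ with variance one such that $(\log r)''\ls-1/k$ and $\hat r=e^{-\psi}$, where $\psi$ is smooth,
$$0\ls\psi''\ls k,\qquad|\psi^{(4)}|\ls Ck^2,\qquad\psi(t)\gr kt\quad\text{for }t\gr C\log k .$$
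\end{lemma}

\begin{proof}
For $0<\eta\ls1$ let $m(t)=\exp(-\eta(\cosh(t/8)-1))$. Define $r_0$ by $\hat r_0(t)=m(t)/\cosh t$, which is a log-concave function. In the strip $|{\rm Im}\,t|\ls2\pi$ we have $|m|\ls e$. Moving the contour of the inversion integral to ${\rm Im}\,t=2\pi$, we obtain
$$r_0(x)=m_1e^{-\pi x/2}-m_3e^{-3\pi x/2}+O(e^{-2\pi x}),\qquad x\gr0,$$
where $m_l=m(l\pi i/2)\in[1,e]$. The error bound is uniform in $\eta$ and also holds for two derivatives. Consequently
$$r_0r_0''-(r_0')^2=-\pi^2m_1m_3e^{-2\pi x}+O(e^{-5\pi x/2}).$$
So $r_0>0$ and $(\log r_0)''<0$ for $|x|\gr x_0$, with $x_0$ independent of $\eta$. As $\eta\to0$, the function $r_0$ converges in $C^2[-x_0,x_0]$ to $1/(2\cosh(\pi x/2))$, whose logarithm has strictly negative second derivative. We can therefore fix an absolute constant $\eta$ for which $r_0$ is a log-concave probability density. Its variance is $1+\eta/64$.

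Let $r_1(x)=Z^{-1}r_0(x)e^{-x^2/(2k)}$, where $Z$ is the normalizing constant. For large $k$ we have $Z\gr1/2$, and the variance $s^2$ of $r_1$ lies in $[1,4]$. The function $Z\hat r_1$ is the convolution of $\hat r_0$ with the Gaussian density of variance $1/k$. Hence $\psi_1=-\log\hat r_1$ is convex, and
$$\psi_1''(t)=k-k^2\,{\rm Var}(Y_t),\qquad\psi_1^{(4)}(t)=-k^4\kappa_4(Y_t).$$
Here $Y_t$ has the log-concave density proportional to $\hat r_0(y)e^{-k(y-t)^2/2}$, and $\kappa_4$ is the fourth cumulant. Convexity of $\psi_1$ gives ${\rm Var}(Y_t)\ls1/k$, and then the equivalence of moments gives $|\kappa_4(Y_t)|\ls C/k^2$. Finally,
$$\hat r_1(t)\ls2\hat r_0(t/2)+4e^{-kt^2/8}\ls e^{-2kt}\qquad\text{for }t\gr C\log k .$$
The density $r(x)=sr_1(sx)$ has all the required properties.
\end{proof}

Next we choose the sign vectors, using the dual of a BCH code. Take $n=2^s-1$ with $k^{110}\ls n\ls3k^{110}$, and index the coordinates by the non-zero elements $z$ of $\mathbb F_{2^s}$. Let $v_1,\dots,v_N$, where $N=(n+1)^2$, be the unit vectors
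$$n^{-1/2}\big((-1)^{{\rm Tr}(az+bz^3)}\big)_z,\qquad a,b\in\mathbb F_{2^s}.$$
Two standard facts are needed (see \cite[Chapters 5 and 9]{MS}). The signs of a uniformly chosen $v_l$ are unbiased and $4$-wise independent, and the Carlitz--Uchiyama bound gives $|\ip{v_l}{v_{l'}}|\ls3/\sqrt n$ for $l\ne l'$. By the first fact and the Paley--Zygmund inequality,
\begin{equation}\label{PZ}
\#\Big\{l:\ip{v_l}\xi^2\gr\frac{\|\xi\|_2^2}{2n}\Big\}\gr\frac N{12}\qquad\text{for all }\xi\in\R^n .
\end{equation}
By the second, if $u_i$ are distinct members of $\{e_1,\dots,e_n,v_1,\dots,v_N\}$ and $w_i\gr0$, then
\begin{equation}\label{frame}
\Big\|\sum_iw_i\,u_i\otimes u_i\Big\|_{\rm op}\ls\max_iw_i+\frac3{\sqrt n}\sum_iw_i .
\end{equation}
Indeed, the left side is the norm of the matrix $(\sqrt{w_iw_{i'}}\ip{u_i}{u_{i'}})$, and its off-diagonal part is bounded in the Hilbert--Schmidt norm by the last term.

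The slow decay comes from a sparse random shift in the Fourier variable. Put
$$\varepsilon=\frac1{Nk^2},\qquad\lambda=\frac1{\sqrt{\log k}} .$$
Let $\zeta,\zeta_1,\dots,\zeta_N$ be independent, with
$$\PP(\zeta=\lambda p)=\PP(\zeta_l=\lambda p)=\frac{1-\varepsilon}{1+\varepsilon}\,\varepsilon^{|p|},\qquad p\in\mathbb Z .$$
Set $Y=\sum_l\zeta_lv_l$ and $\sigma=\sum_l|\zeta_l|$. Then
\begin{equation}\label{sparse}
\PP(\sigma=0)\gr\tfrac12,\qquad\E e^\sigma\ls2,\qquad\|Y\|_2\ls\sigma,\qquad\|Y\|_\infty\ls\sigma/\sqrt n .
\end{equation}

\begin{lemma}\label{var}
Let $H(a)=\E e^{a\zeta-\zeta^2/2}$. Then $0\ls(\log H)''\ls1+k^{-2}$ on $\R$, and $(\log H)''\ls C\varepsilon$ on $[-1,1]$.
\end{lemma}

\begin{proof}
The number $(\log H)''(a)$ is the variance of the distribution $P$ on $\lambda\mathbb Z$ with weights proportional to $\varepsilon^{|y|/\lambda}e^{ay-y^2/2}$. This gives the lower bound and the bound on $[-1,1]$.

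Choose $b$ so that the distribution $Q$ on $\lambda\mathbb Z$ with weights proportional to $e^{-(y-b)^2/2}$ has the same mean as $P$. The ratio $P/Q$ is log-concave and non-constant, so $\{P\gr Q\}$ is a lattice interval. It is bounded, because the means agree. If $y_1,y_2$ are its endpoints, then
$$\sum_y(P(y)-Q(y))(y-y_1)(y-y_2)\ls0 ,$$
and hence ${\rm Var}\,P\ls{\rm Var}\,Q$. By Poisson summation,
$${\rm Var}\,Q=1+\frac{d^2}{db^2}\log\Big(1+2\sum_{p\gr1}e^{-2\pi^2p^2/\lambda^2}\cos\frac{2\pi pb}\lambda\Big)\ls1+C\lambda^{-2}e^{-2\pi^2/\lambda^2}.$$
This is at most $1+k^{-2}$.
\end{proof}

We now define the bodies. Let
$$\Psi(\xi)=\sum_{i=1}^n\psi(\xi_i),\qquad F(\xi)=\E e^{-\Psi(\xi-Y)},\qquad\Phi(\xi)=e^{-\|\xi\|_2^2/(2k)}F(\xi).$$
The function $F$ is the Fourier transform of
$$f_1(x)=\prod_{i=1}^nr(x_i)\prod_{l=1}^Nw(\ip x{v_l}),\qquad w(t)=\E\cos(t\zeta).$$
Since $|w-1|+|w'|+|w''|\ls C\varepsilon$, the logarithm of the second product has Hessian of norm at most $C\varepsilon N<1/k$. Hence $f_1$ is log-concave by Lemma \ref{oned}. So is its convolution $f$ with the Gaussian density of covariance ${\rm Id}/k$. Both $f$ and $\hat f=\Phi$ are positive even Schwartz functions. Put
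$$K=K_{n-k}(f),\qquad L=K_k(\Phi).$$
Then $K$ is convex by Ball's theorem, and $L=2\pi I_k(K)$ by Lemma \ref{basic}(ii). The main point is the convexity of $L$.

Below, $\partial$ denotes differentiation in $\xi$ along an arbitrary unit vector. As $e^{-\Psi}$ is the characteristic function of a random vector with identity covariance, we have
\begin{equation}\label{der}
|\partial^me^{-\Psi}|\ls1\quad(m=0,1,2),\qquad F(\xi)\gr\tfrac12e^{-\Psi(\xi)}\gr\tfrac12e^{-k\|\xi\|_2^2/2}.
\end{equation}

\begin{lemma}\label{hess}
If $\|\xi\|_2\ls k^2$, then $\nabla^2(-\log\Phi)(\xi)\gr\frac1{2k}{\rm Id}$.
\end{lemma}

\begin{proof}
Put $a_l=\ip\xi{v_l}$ and $S=\{l:|a_l|\gr1\}$. By \eqref{frame},
$$\#S\ls\sum_{l\in S}a_l^2\ls\Big(1+\frac{3\,\#S}{\sqrt n}\Big)k^4 .$$
It follows that
\begin{equation}\label{active}
\#S\ls\sum_{l\in S}a_l^2\ls2k^4 .
\end{equation}

We compare $F$ with a function that factors. Write $\psi(t)=t^2/2+u(t)$ and $U(\xi)=\sum_iu(\xi_i)$. Then $\Psi(\xi-Y)=\Psi_0+\Delta$, where
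\begin{align*}
\Psi_0&=\Psi(\xi)-\ip\xi Y+\frac12\sum_l\zeta_l^2,\\
\Delta&=\frac12\Big(\|Y\|_2^2-\sum_l\zeta_l^2\Big)+U(\xi-Y)-U(\xi).
\end{align*}
Let
$$F_0(\xi)=\E e^{-\Psi_0}=e^{-\Psi(\xi)}\prod_lH(a_l).$$
By \eqref{sparse}, $F_0(\xi)\gr\frac12e^{-k^5/2}$.

First consider the event $\sigma\ls k^6$. The function $u$ is even, $u(0)=u''(0)=0$, and $|u^{(4)}|\ls Ck^2$. Thus $|u^{(m+1)}(t)|\ls Ck^2|t|^{3-m}$ for $m=0,1,2$. By \eqref{sparse} and H\"older's inequality,
$$|\partial^m\Delta|\ls\frac{C\sigma^2}{\sqrt n}+Ck^2\frac\sigma{\sqrt n}(\|\xi\|_2+\sigma)^{3-m}\ls\frac{Ck^{26}}{\sqrt n},\qquad m=0,1,2 .$$
Also $|\partial\Psi_0|\ls k^3+\sigma\ls2k^6$ and $|\partial^2\Psi_0|\ls k$. Hence, on this event,
$$|\partial^me^{-\Psi_0}|\ls Ck^{6m}e^{-\Psi_0},\qquad|\partial^m(e^{-\Psi_0-\Delta}-e^{-\Psi_0})|\ls Ck^{38}n^{-1/2}e^{-\Psi_0}.$$

The event $\sigma>k^6$ contributes at most $2e^{-k^6}$ to $|\partial^mF|$, by \eqref{sparse} and \eqref{der}. Its contribution to $|\partial^mF_0|$ is at most
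$$C\,\E\big[\sigma^2e^{-\Psi_0};\ \sigma>k^6\big]\ls Ce^{-k^6/2}\prod_l\E e^{(|a_l|+1)|\zeta|-\zeta^2/2}\ls Ce^{-k^6/2+4k^4}.$$
Here a factor with $l\notin S$ is at most $1+C\varepsilon$, a factor with $l\in S$ is at most $e^{2a_l^2}$, and we used \eqref{active}. Both contributions are smaller than $n^{-1/2}F_0(\xi)$.

Altogether, $|\partial^mF_0|\ls Ck^{6m}F_0$ and $|\partial^m(F-F_0)|\ls Ck^{38}n^{-1/2}F_0$ for $m=0,1,2$. Therefore
\begin{equation}\label{compare}
|\partial^2\log F-\partial^2\log F_0|\ls Ck^{50}n^{-1/2}\ls Ck^{-5}.
\end{equation}

It remains to examine
$$\nabla^2(-\log F_0)={\rm Id}-\sum_i\alpha_i\,e_i\otimes e_i-\sum_l\beta_l\,v_l\otimes v_l ,$$
where $\alpha_i=1-\psi''(\xi_i)$ and $\beta_l=(\log H)''(a_l)$. The positive parts satisfy $\alpha_i^+\ls\min\{1,Ck^2\xi_i^2\}$. By Lemma \ref{var} and \eqref{active}, $\beta_l\ls1+k^{-2}$ and $\sum_l\beta_l\ls Ck^4$. Applying \eqref{frame} to the weights $\alpha_i^+$ and $\beta_l$ together, we get
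$$\nabla^2(-\log F_0)\gr-\big(k^{-2}+Ck^6n^{-1/2}\big){\rm Id}.$$
The Gaussian factor in $\Phi$ adds ${\rm Id}/k$. Together with \eqref{compare}, this proves the lemma.
\end{proof}

\begin{proposition}\label{body}
The body $L$ is convex, and for all $i$ and $l$,
$$\rho_L(e_i)\ls C\log k,\qquad\rho_L(v_l)\gr\frac{ck}{(\log k)^{3/2}} .$$
\end{proposition}

\begin{proof}
To prove convexity, we move the tail of $\Phi$ along rays into the unit ball. Let
$$T(\theta)=\int_{k^2}^\infty t^{k-1}\Phi(t\theta)\,dt,\qquad\theta\in S^{n-1}.$$
Choose a smooth $\beta\gr0$, supported in $(1/2,1)$, with $\int t^{k-1}\beta(t)\,dt=1$ and $\|\beta\|_{C^2}\ls C2^k$. Put $\varphi(\xi)=\beta(\|\xi\|_2)T(\xi/\|\xi\|_2)$. By \eqref{der}, for $m=0,1,2$,
$$|\partial^m\varphi|\ls C2^k\int_{k^2}^\infty t^{k+3}e^{-t^2/(2k)}dt\ls e^{-k^3/3}.$$
On the unit ball $\Phi\gr e^{-k}$, and the first two derivatives of $\Phi$ are bounded by $C$. So the Hessians of $\log(\Phi+\varphi)$ and $\log\Phi$ differ by at most $e^{-k^2}$. By Lemma \ref{hess}, the even function $\widetilde\Phi=(\Phi+\varphi)1_{k^2B_2^n}$ is log-concave. By construction $K_k(\widetilde\Phi)=K_k(\Phi)=L$. Ball's theorem shows that $L$ is convex.

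For $t\gr C\log k$, Lemma \ref{oned} and \eqref{sparse} give
$$\Phi(te_i)\ls\E\hat r(t-Y_i)\ls e^{-kt/2}+\PP(\sigma>t\sqrt n/2)\ls3e^{-kt/2}.$$
Since $\Phi\ls1$, we obtain $\rho_L(e_i)^k\ls(C\log k)^k+3\cdot2^k$.

Finally, let $p=\lfloor k/\log(1/\varepsilon)\rfloor$, so that $p\simeq k/\log k$. Let $t\in[\lambda p,\lambda(p+1)]$. Keep only the event on which $\zeta_l=\lambda p$ and all the other shifts vanish. This gives
$$\Phi(tv_l)\gr e^{-t^2/(2k)}\cdot\tfrac12\varepsilon^p\cdot e^{-\Psi((t-\lambda p)v_l)}\gr\tfrac12e^{-2k}.$$
As $(p+1)^k-p^k\gr p^k$, we conclude that $\rho_L(v_l)\gr c\lambda p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $\varrho=\min_l\rho_L(v_l)$. Let $\mu$ be the law of $\varrho\,\omega v_l$, where $\omega$ is uniform in $[-1,1]$ and $l$ is independent and uniform in $\{1,\dots,N\}$. This measure is supported in $L$. Let $\nu$ be uniform on the points $\pm\varrho e_i$. Using $1-|\sin u/u|\gr c\min\{1,u^2\}$ and \eqref{PZ}, we get
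$$1-\hat\mu(\xi)^2\gr1-|\hat\mu(\xi)|\gr c\min\Big\{1,\frac{\varrho^2\|\xi\|_2^2}n\Big\}\gr c_3\big(1-\hat\nu(\xi)\big),$$
with an absolute constant $c_3\in(0,1)$.

Let $M\in\I_j^n$ satisfy $L\subseteq M\subseteq DL$. Apply Lemma \ref{test} to $L$, with $j$ in place of $k$ and with $q^j=1-c_3/2$. Then $R\ls Cj$, and
$$\int\hat\tau\,d\nu=\int\hat\nu\,d\tau\gr1-\frac{1-q^j}{c_3}=\frac12 .$$
So $\hat\tau(\varrho e_i)\gr1/2$ for some $i$. By Lemma \ref{test}, either $\|\varrho e_i\|_L<2R$ or $\|\varrho e_i\|_L\ls4RD$. In both cases Proposition \ref{body} gives
$$D\gr\frac{\|\varrho e_i\|_L}{4R}\gr\frac{ck}{j(\log k)^{5/2}} .$$
The last assertion of the theorem follows because ellipsoids belong to $\I_1^n$.
\end{proof}

\section{Concluding remarks}

When $j\gr\sqrt k$, Theorem \ref{C} is sharp without any logarithmic loss. Indeed, take $n=k+1$. Then $\I_k^n$ contains all symmetric convex bodies, and Theorem \ref{A} applies with $j$ in place of $k$.

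The same dimension gives a negative answer to Question 2 of \cite{KPZ}. For $K$ of volume one, let $Z_k(K)$ be the body with support function $(\int_K|\ip x\theta|^kdx)^{1/k}$.

\begin{proposition}
For every $k\gr1$ there is a symmetric convex body $K\subset\R^{k+1}$ of volume one such that $I_k(K)$ is a cube and $d_{BM}(I_k(K),Z_k^\circ(K))\gr c\sqrt k$.
\end{proposition}

\begin{proof}
Let $n=k+1$, and let $K$ be the dilate of $I_1(B_\infty^n)$ of volume one. It is convex by Busemann's theorem (see \cite{K2}), and $I_{n-1}(K)$ is a cube by the definition. Hensley's theorem gives $d_{BM}(K,B_2^n)\ls C$. Since $cK\subseteq Z_{n-1}(K)\subseteq K$ (see \cite[Chapter 5]{BGVV}), the body $Z_k^\circ(K)$ is also within a bounded distance of $B_2^n$. The cube is at distance $\sqrt n$ from $B_2^n$.
\end{proof}

Our last result is an isomorphic form, for convex bodies, of the theorem of E.~Milman \cite{Mi}. By John's theorem, the order of the distance is the largest possible in this dimension.

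\begin{proposition}
For every $k\gr1$ there is a convex body $L\in\I_k^{4k}$ with $d_{BM}(L,\BP_k^{4k})\gr c\sqrt k$.
\end{proposition}

\begin{proof}
Let $n=4k$. By Proposition \ref{cov}, it is enough to prove the bound for the cube in place of $L$. Let $M\in\BP_k^n$ satisfy $B_\infty^n\subseteq M\subseteq DB_\infty^n$. Put $h(x)=\E\|G+x\|_M^{-k}$, so that $h(0)\gr\PP(G\in B_\infty^n)\gr2^{-n}$.

By the definition of $\BP_k^n$ in \cite{Zh} and polar coordinates, the measure $\|y\|_M^{-k}dy$ is a mixture of Lebesgue measures on subspaces of codimension $k$. Hence
$$h(x)=h(0)\,\E e^{-{\rm dist}(x,H)^2/2}$$
for a random subspace $H$ of codimension $k$. Let $t=\sqrt n$. Since $\sum_i{\rm dist}(e_i,H)^2=k$, Jensen's inequality gives $h(te_i)\gr e^{-k/2}h(0)$ for some $i$.

On the other hand, split $\int\|y\|_M^{-k}\gamma(y-te_i)\,dy$ according to whether $|y_i|\ls t/4$. As in the proof of \eqref{upper}, this gives $h(te_i)\ls e^{-k}h(0)+(4D/t)^k$. The two estimates yield $D\gr ct$.
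\end{proof}

Theorems \ref{B} and \ref{D} leave the following open.

\smallskip
\noindent{\bf Question.} What is the exact order of the supremum of $d_{BM}(I_k(K),B_2^n)$ over all $n$ and all $K$ for which $K$ and $I_k(K)$ are convex? In particular, is it $o(k)$?

\begin{thebibliography}{BGVV}
\footnotesize
\bibitem[AKR]{AKR} A. Andoni, R. Krauthgamer and I. Razenshteyn, \emph{Sketching and embedding are equivalent for norms}, SIAM J. Comput. 47 (2018).
\bibitem[Ba]{Ba} K. Ball, \emph{Logarithmically concave functions and sections of convex sets in $\R^n$}, Studia Math. 88 (1988), 69--84.
\bibitem[BGVV]{BGVV} S. Brazitikos, A. Giannopoulos, P. Valettas and B.-H. Vritsiou, \emph{Geometry of Isotropic Convex Bodies}, Amer. Math. Soc., 2014.
\bibitem[GZ]{GZ} R. J. Gardner and G. Zhang, \emph{Affine inequalities and radial mean bodies}, Amer. J. Math. 120 (1998), 505--528.
\bibitem[Ha]{Ha} J. Haddad, \emph{The lower dimensional slicing inequality for functions and related distance inequalities}, Israel J. Math.
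\bibitem[HK]{HK} J. Haddad and A. Koldobsky, \emph{Radon transforms with small derivatives and distance inequalities for convex bodies}, preprint.
\bibitem[He]{He} D. Hensley, \emph{Slicing convex bodies---bounds for slice area in terms of the body's covariance}, Proc. Amer. Math. Soc. 79 (1980), 619--625.
\bibitem[Ka]{Ka} N. J. Kalton, \emph{Banach spaces embedding into $L_0$}, Israel J. Math. 52 (1985), 305--319.
\bibitem[KK]{KK} N. J. Kalton and A. Koldobsky, \emph{Intersection bodies and $L_p$-spaces}, Adv. Math. 196 (2005), 257--275.
\bibitem[KL1]{KL1} B. Klartag and J. Lehec, \emph{Affirmative resolution of Bourgain's slicing problem using Guan's bound}, Geom. Funct. Anal. 35 (2025), 1147--1168.
\bibitem[KL2]{KL2} B. Klartag and J. Lehec, \emph{Thin-shell bounds via parallel coupling}, arXiv:2507.15495.
\bibitem[K1]{K1} A. Koldobsky, \emph{A functional analytic approach to intersection bodies}, Geom. Funct. Anal. 10 (2000), 1507--1526.
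\bibitem[K2]{K2} A. Koldobsky, \emph{Fourier Analysis in Convex Geometry}, Amer. Math. Soc., 2005.
\bibitem[KPZ]{KPZ} A. Koldobsky, G. Paouris and M. Zymonopoulou, \emph{Isomorphic properties of intersection bodies}, J. Funct. Anal. 261 (2011); arXiv:1105.2629.
\bibitem[LMZ]{LMZ} D. Langharst, A. Manui and A. Zvavitch, \emph{On the Fourier mean bodies of a convex body}, arXiv:2601.20117.
\bibitem[LO]{LO} R. Lata\l a and K. Oleszkiewicz, \emph{Small ball probability estimates in terms of width}, Studia Math. 169 (2005), 305--314.
\bibitem[LLX]{LLX} C. Lin, Y.-D. Liu and G. Xiong, \emph{An affirmative solution to the generalized Busemann--Petty problem with subspace dimensions 2 and 3}, arXiv:2608.05621.
\bibitem[Lu]{Lu} E. Lutwak, \emph{Intersection bodies and dual mixed volumes}, Adv. Math. 71 (1988), 232--261.
\bibitem[MS]{MS} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes}, North-Holland, 1977.
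\bibitem[Mi]{Mi} E. Milman, \emph{Generalized intersection bodies are not equivalent}, Adv. Math. 217 (2008), 2822--2840.
\bibitem[Y]{Y} V. Yaskin, \emph{On strict inclusions in hierarchies of convex bodies}, Proc. Amer. Math. Soc. 136 (2008), 3281--3291.
\bibitem[Zh]{Zh} G. Zhang, \emph{Sections of convex bodies}, Amer. J. Math. 118 (1996), 319--340.
\end{thebibliography}

\end{document}
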